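\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\Bbbk}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\GO}{G_\scO}
\newcommand{\GK}{G_\scK}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Omin}{\mathbb{O}_{\min}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

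\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On the perverse cohomology of spherical parity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov, Gaitsgory, Mirkovi\'c, Riche and Rider showed that the degree-$0$ perverse cohomology of a spherical parity sheaf on the affine Grassmannian of a reductive group $G$ is tilting, and suggested that it should be indecomposable. We prove that, for coefficients of odd characteristic $\ell$, this holds for all spherical parity sheaves if and only if $\ell$ is good for $G$. In characteristic $2$ we show that the number of summands is unbounded among symplectic groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parity sheaves and tilting objects}

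Let $G$ be a complex connected reductive group with affine Grassmannian $\Gr=\GK/\GO$, and let $\bk$ be a finite field of characteristic $\ell$. The geometric Satake equivalence~\cite{mv} identifies the $\GO$-constructible $\bk$-perverse sheaves on $\Gr$ with the representations of the dual group $G^\vee_\bk$. A dominant coweight $\lambda$ determines two indecomposable objects with support $\overline{\Gr^\lambda}$: the parity sheaf $\cE_\lambda$ of Juteau--Mautner--Williamson~\cite{jmw}, and the perverse sheaf $\cT_\lambda$ corresponding to the indecomposable tilting module of highest weight $\lambda$.

When $\ell$ is good for $G$ we have $\cE_\lambda\cong\cT_\lambda$, by Mautner--Riche~\cite{mr} (and by~\cite{jmw2} under stronger assumptions). When $\ell$ is bad, $\cE_\lambda$ can fail to be perverse. Using their Iwahori--Whittaker model for the Satake category, Bezrukavnikov, Gaitsgory, Mirkovi\'c, Riche and Rider proved that the perverse sheaves $\pH^n(\cE_\lambda)$ are nevertheless always tilting~\cite[Theorem~4.10]{bgmrr}. In particular, $\cT_\lambda$ is a direct summand of $\pH^0(\cE_\lambda)$. In~\cite[Remark~4.11(2)]{bgmrr} they raise the expectation that
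\begin{equation}
\label{eqn:expectation}
 \pH^0(\cE_\lambda)\cong\cT_\lambda\quad\text{for all }\lambda .
\end{equation}
This would give a topological construction of the indecomposable tilting modules from spherical parity sheaves in every characteristic.

\subsection{Main results}

Our first result decides~\eqref{eqn:expectation} for all groups and all odd primes.

\begin{thm}
\label{thm:odd}
Assume that $\ell\neq2$. Then~\eqref{eqn:expectation} holds if and only if $\ell$ is good for $G$. If $\ell$ is bad, there is a dominant coweight $\mu\neq0$ such that the skyscraper sheaf $\delta=\cT_0$ is a direct summand of $\pH^0(\cE_\mu)$.
\end{thm}

The second result shows that the failure can be arbitrarily large, even for quasi-simple groups.

\begin{thm}
\label{thm:two}
Let $G=\mathrm{Sp}_{2n}$ with $n\geq6$, let $\ell=2$, and let $\lambda=(1,1,0,\dots,0)$. Then $\delta^{\oplus(n-5)}$ is a direct summand of $\pH^0(\cE_\lambda)$.
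\end{thm}

The proof of Theorem~\ref{thm:odd} does not compute $\cE_\mu$. Instead we count, in two ways, the summands $\delta$ in $\pH^0(\cE_\lambda\star\cE_\lambda)$ for a suitable small $\lambda$. Verdier duality pairs off all contributions from nonzero degrees, so these disappear modulo $2$. What remains compares the divisibility by $\ell$ of the total dimensions of $\sH^\bullet(\Gr,\cT_\lambda)$ and $\sH^\bullet(\Gr,\cE_\lambda)$. For each odd bad prime we find $\lambda$ such that $\ell$ divides the second dimension but not the first.

\subsection{Relation with earlier results}

Examples of non-perverse spherical parity sheaves were given in~\cite[Lemma~3.7]{jmw2}. They concern $\pH^n(\cE_\lambda)$ for $n\neq0$, and our argument converts such information into information in degree $0$. The numerical input is Juteau's computation of the integral cohomology of minimal nilpotent orbits~\cite{juteau}. The link between trivial summands of a tensor square and dimensions modulo $\ell$ is an idea of Benson--Carlson~\cite{bc}, which we adapt to non-equivariant complexes.

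In type $F_4$ the minimal orbit does not suffice. There we use Ginzburg's method for recovering morphisms from global cohomology~\cite{ginzburg-actions}, which was adapted to parity sheaves by Achar--Rider~\cite{ar}. We combine it with results of Yun--Zhu~\cite{yz} and with a small part of Springer's analysis of regular nilpotent elements in bad characteristic~\cite{springer}.

\subsection{What is not proved}

The scope of this paper is narrower than that of~\cite{bgmrr}: it answers the question left open in their Remark~4.11, and does so completely only for odd $\ell$. For $\ell=2$ we do not treat the orthogonal groups, the exceptional groups, or the symplectic groups of rank at most $5$. We also obtain nothing on the deeper problem with which~\cite{bgmrr} ends, namely the range of primes below $2h-2$ (with $h$ the Coxeter number) for which Donkin's tensor product formula holds.

\section{Parity complexes on the affine Grassmannian}

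\subsection{Notation}

We set $\scK=\C(\!(z)\!)$ and $\scO=\C[\![z]\!]$, and use sheaves in the classical topology. As explained in~\cite[Remark~4.11(3)]{bgmrr}, the tilting property of $\pH^n(\cE_\lambda)$ holds in this setting.

As a stratified space, the neutral component of $\Gr$ is the product of the affine Grassmannians of the simply connected covers of the quasi-simple factors of $G$. To construct the counterexamples in Theorem~\ref{thm:odd} we may therefore assume that \emph{$G$ is quasi-simple and simply connected}, and we do so from now on. Then $\Gr$ is connected, every orbit $\Gr^\lambda$ has even dimension $\langle\lambda,2\rho\rangle$, and the base point $L_0$ is the only closed orbit. We write $\preceq$ for the dominance order and $w_0$ for the longest element of the Weyl group.

Let $\Db_{(\GO)}(\Gr,\bk)$ be the non-equivariant derived category of complexes constructible along the $\GO$-orbits. For $\cF$ in this category, we denote by $\chi(\cF)$ the Euler characteristic of $\sH^\bullet(\Gr,\cF)$, and by $t(\cF)$ the multiplicity of the \emph{unshifted} object $\delta$ as a direct summand of $\cF$. Thus $\chi(\cT_\lambda)$ is the dimension of the tilting module of highest weight $\lambda$. The objects $\cE_\lambda$ and $\cT_\lambda$ are Verdier self-dual, and their endomorphism rings are local with residue field $\bk$.

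\subsection{Parity sheaves and intersection forms}
\label{ss:forms}

We use two facts from~\cite{jmw}.
\begin{enumerate}
\item The restriction of an indecomposable parity complex to an open union of strata is zero or indecomposable~\cite[Proposition~2.11]{jmw}.
\item Let $\pi:Y\to\overline{\Gr^\lambda}$ be a stratified resolution whose fibers have no odd cohomology. Then $\pi_*\underline{\bk}_Y[\dim Y]$ is parity, and the multiplicities of the objects $\cE_\mu[j]$ in it are the ranks of the graded pieces of the intersection form attached to $\Gr^\mu$; see~\cite[\S3]{jmw}.
\end{enumerate}
Suppose that the fiber $F$ over a point of $\Gr^\mu$ is smooth, with normal bundle $N$ in the preimage of a normal slice. Then the form in (2) is
\[
 (a,b)\mapsto\int_F a\,b\,e(N)\quad\text{on }\sH^\bullet(F;\bk),
\]
where $e(N)$ is the Euler class. The piece with $j=0$ is the one where $a$ and $b$ have the same degree. The same statements hold over $\Q$, where the parity sheaves are the intersection cohomology complexes.

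\subsection{Convolution}
\label{ss:convolution}

In bad characteristic the objects $\cE_\lambda$ are not known to be $\GO$-equivariant, so we use the description of convolution by based loops, as in~\cite{ginzburg-loop}. Let $\Omega\subset\GK$ be the group of based polynomial loops in a maximal compact subgroup of $G$. The map $\Omega\to\Gr$ is a homeomorphism~\cite[Chapter~8]{ps}. Hence $\Gr$ has a multiplication $m$ and an inversion $\iota$. We set
\[
 \cF\star\cG:=m_*(\cF\boxtimes\cG).
\]
The map $\Omega\times\Gr\to\GK\times^{\GO}\Gr$ is also a homeomorphism, so $\star$ agrees with the usual convolution when $\cG$ is equivariant.

The perverse objects of $\Db_{(\GO)}(\Gr,\bk)$ are equivariant~\cite[Proposition~2.1]{mv}. It follows that $\star$ preserves this category and is t-exact. It commutes with Verdier duality $\D$, since all supports are compact.

It also preserves parity complexes. Indeed, by~\cite[Lemma~4.8]{bgmrr} every parity complex is a summand of one which is equivariant, and the usual convolution of such complexes is parity (\cite[Theorem~4.8]{jmw}, \cite[Theorem~1.5]{jmw2}).

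Finally, $\iota$ is a homeomorphism which sends $\Gr^\lambda$ to $\Gr^{-w_0\lambda}$. Therefore
\begin{equation}
\label{eqn:iota}
 \iota_*\D\cE_\lambda\cong\cE_{-w_0\lambda},\qquad\iota_*\D\cT_\lambda\cong\cT_{-w_0\lambda}.
\end{equation}

The next lemma is the analogue of~\cite[Theorem~2.1]{bc} that we need.

\begin{lem}
\label{lem:trace}
Let $\cF\in\Db_{(\GO)}(\Gr,\bk)$, and assume that $\End(\cF)$ is local with residue field $\bk$. Then
\[
 t(\cF\star\iota_*\D\cF)=\begin{cases}1&\text{if }\ell\nmid\chi(\cF);\\0&\text{if }\ell\mid\chi(\cF).\end{cases}
\]
\end{lem}

\begin{proof}
Set $\cG=\cF\star\iota_*\D\cF$ and $H=\sH^\bullet(\Gr,\cF)$. The integer $t(\cG)$ is the rank of the composition pairing
\[
 \Hom(\cG,\delta)\times\Hom(\delta,\cG)\to\End(\delta)=\bk ,
\]
and this pairing can be evaluated after taking global cohomology.

We have $\cG=m'_*(\cF\boxtimes\D\cF)$ with $m'(x,y)=xy^{-1}$. Hence $\sH^\bullet(\Gr,\cG)=H\otimes H^*=\End_\bk(H)$. The fiber of $m'$ over $L_0$ is the diagonal $\Delta$, so base change gives
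\[
 \Hom(\delta,\cG)=\sH^0\bigl(\Gr,\Delta^!(\cF\boxtimes\D\cF)\bigr)=\End(\cF).
\]
On cohomology, the morphism attached to $f\in\End(\cF)$ sends $1$ to the endomorphism $\sH(f)$ of $H$. Applying $\D$, we also obtain $\Hom(\cG,\delta)=\End(\cF)$, and the morphism attached to $g$ induces the linear form $u\mapsto\str(\sH(g)u)$, where $\str$ is the supertrace. (These are the usual identifications in the Lefschetz trace formula; see~\cite[\S9.6]{ks}.)

The pairing is thus $(g,f)\mapsto\str\sH(gf)$. Nilpotent endomorphisms have supertrace $0$, so this equals $\bar g\bar f\chi(\cF)$, where the bar denotes the image in the residue field.
\end{proof}

\subsection{Costalks and global cohomology}

For $y\in\Gr$ we denote by $i_y$ the inclusion of $\{y\}$, and we write $i_0$ for $i_{L_0}$. The following lemma is needed only in type $F_4$. It is a special case of the results of~\cite{ginzburg-actions} and~\cite[\S4]{ar}; we recall the argument to make clear that it requires nothing of $\ell$.

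\begin{lem}
\label{lem:costalk}
Let $\cF$ be a parity complex in $\Db_{(\GO)}(\Gr,\bk)$. The map $\sH^\bullet(i_0^!\cF)\to\sH^\bullet(\Gr,\cF)$ is injective, and its image is the subspace annihilated by $\sH^{>0}(\Gr;\bk)$. The same holds over $\Q$.
\end{lem}

\begin{proof}
We may assume that $\cF$ is even. We first show that $\sH^\bullet(i_y^!\cF)\to\sH^\bullet(\Gr,\cF)$ is injective for every torus-fixed point $y$. By duality it suffices to show that the global cohomology of a parity complex surjects onto its stalk at $y$. By~\cite[Theorem~4.6]{jmw} it is enough to treat $\pi_*\underline{\bk}_Y$, where $\pi:Y\to\Gr$ is a Bott--Samelson map.

A conjugate of loop rotation contracts an open neighborhood $U$ of $y$ in $\pi(Y)$ onto $y$. After perturbing this cocharacter, we may assume that it has finitely many fixed points on $Y$. Then $\pi^{-1}(U)$ is an open union of Bia{\l}ynicki-Birula cells. Hence $\sH^\bullet(Y)$ surjects onto $\sH^\bullet(\pi^{-1}(U))=\sH^\bullet(\pi^{-1}(y))$, as required.

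Classes supported at $L_0$ are annihilated by $\sH^{>0}(\Gr;\bk)$. For the converse, number the Iwahori orbits $C_0=\{L_0\},C_1,\dots$ so that each $Z_r=C_0\cup\dots\cup C_r$ is closed. By evenness, the groups $\sH^\bullet_{Z_r}(\Gr,\cF)$ form a filtration of $\sH^\bullet(\Gr,\cF)$.

Let $x$ belong to the $r$-th step of this filtration and not to the previous one, with $r>0$. Let $j$ be the inclusion of $C=C_r$, an affine space of dimension $d>0$, and let $y$ be its fixed point. The image $\bar x\in\sH^\bullet(C,j^!\cF)$ of $x$ is nonzero. Choose a generator $u$ of $\sH^{2d}_c(C;\bk)$, extend it by zero to $Z_r$, and lift the result to $\tilde u\in\sH^{2d}(\Gr;\bk)$. Since $j^!\cF$ is a sum of shifted constant sheaves, the class
\[
 u\bar x\in\sH^\bullet_c(C,j^!\cF)=\sH^\bullet(i_y^!\cF)
\]
is nonzero. Its image in $\sH^\bullet(\Gr,\cF)$ is $\tilde ux$, which is nonzero by the first part of the proof.
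\end{proof}

\section{Odd characteristic}

\subsection{A congruence modulo \texorpdfstring{$2$}{2}}
\label{ss:congruence}

Consider a dominant coweight $\lambda\neq0$ satisfying the following condition:
\begin{equation}
\label{eqn:isolated}
 \lambda=-w_0\lambda,\text{ and the restriction of $\cE_\lambda$ to $\Gr\smallsetminus\{L_0\}$ is perverse.}
\end{equation}
This restriction is indecomposable by~\S\ref{ss:forms}. Since $\pH^0(\cE_\lambda)$ is tilting, we obtain
\begin{equation}
\label{eqn:shape}
 \pH^0(\cE_\lambda)\cong\cT_\lambda\oplus\delta^{\oplus a_0},\qquad\pH^j(\cE_\lambda)\cong\delta^{\oplus a_j}\quad(j\neq0)
\end{equation}
for some integers $a_j=a_{-j}$. For $j>0$, the integer $a_j$ is the dimension of $\sH^j(i_0^*\cE_\lambda)$. In particular $a_j=0$ for odd $j$.

\begin{prop}
\label{prop:criterion}
Assume that $\lambda$ satisfies~\eqref{eqn:isolated}, and that $\ell$ divides $\chi(\cE_\lambda)$ but not $\chi(\cT_\lambda)$. Then $\delta$ is a direct summand of $\pH^0(\cE_\mu)$ for some dominant $\mu$ with $0\neq\mu\preceq2\lambda$.
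\end{prop}

\begin{proof}
If $a_0>0$ we take $\mu=\lambda$, so assume that $a_0=0$. Set $\cG=\cE_\lambda\star\cE_\lambda$. By~\eqref{eqn:iota} and Lemma~\ref{lem:trace},
\[
 t(\cG)=0\quad\text{and}\quad t(\cT_\lambda\star\cT_\lambda)=1.
\]

Convolution is t-exact and $\cE_\lambda$ has no odd perverse cohomology. Hence $\pH^0(\cG)$ has a filtration with subquotients $\pH^j(\cE_\lambda)\star\pH^{-j}(\cE_\lambda)$. These subquotients are tilting (see~\cite[Theorem~4.16]{bgmrr}), so the filtration splits. By~\eqref{eqn:shape} we obtain
\begin{equation}
\label{eqn:count1}
 t\bigl(\pH^0(\cG)\bigr)=1+2\sum_{j>0}a_j^2 .
\end{equation}

On the other hand, $\cG$ is a self-dual parity complex supported on $\overline{\Gr^{2\lambda}}$. Thus
\[
 \cG\cong\bigoplus_{\mu\preceq2\lambda,\ j\in\Z}\cE_\mu[j]^{\oplus m_{\mu,j}},\qquad m_{\mu,j}=m_{\mu,-j},\qquad m_{0,0}=t(\cG)=0.
\]
Verdier duality also gives $t(\pH^j(\cE_\mu))=t(\pH^{-j}(\cE_\mu))$. The terms indexed by $j$ and $-j$ in the sum below are therefore equal, and
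\begin{equation}
\label{eqn:count2}
 t\bigl(\pH^0(\cG)\bigr)=\sum_{\mu,j}m_{\mu,j}\,t\bigl(\pH^j(\cE_\mu)\bigr)\equiv\sum_{\mu\neq0}m_{\mu,0}\,t\bigl(\pH^0(\cE_\mu)\bigr)\pmod2 .
\end{equation}
By~\eqref{eqn:count1} the last sum in~\eqref{eqn:count2} is odd, so one of its terms is nonzero.
\end{proof}

\subsection{The quasi-minuscule coweight}
\label{ss:quasi-minuscule}

Let $\theta$ be the dominant short coroot. Then $\overline{\Gr^\theta}=\Gr^\theta\sqcup\{L_0\}$, so $\theta$ satisfies~\eqref{eqn:isolated}. The point $L_0$ has an open neighborhood in $\overline{\Gr^\theta}$ isomorphic to the closure of the minimal nilpotent orbit $\Omin\subset\mathrm{Lie}(G)$; see~\cite[\S7]{np} or~\cite{mov}.

\begin{lem}
\label{lem:chi}
Let $d_\theta$ be the dimension of the Weyl module of highest weight $\theta$, and let $\tau$ be the number of cyclic factors of the $\ell$-primary torsion subgroup of $\sH^\bullet(\Omin;\Z)$. Then $\chi(\cE_\theta)=d_\theta+\tau$.
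\end{lem}

\begin{proof}
Blowing up $L_0$ gives a resolution $\pi:Y\to\overline{\Gr^\theta}$. Its exceptional divisor is the partial flag variety $D=\mathbb{P}(\Omin)$, and $\Omin$ is the complement of the zero section in the normal bundle of $D$. Let $\gamma$ be multiplication by the Euler class of this bundle on the free abelian group $\sH^\bullet(D;\Z)$.

By~\S\ref{ss:forms}, the complex $\pi_*\underline{\bk}_Y[\dim Y]$ is the direct sum of $\cE_\theta$ and of $\mathrm{rk}(\gamma\otimes\bk)$ even shifts of $\delta$. Using this over $\bk$ and over $\Q$, we find
\[
 \chi(\cE_\theta)=\chi(Y)-\mathrm{rk}(\gamma\otimes\bk),\qquad d_\theta=\chi(Y)-\mathrm{rk}(\gamma\otimes\Q).
\]
The difference of the two ranks is the number of cyclic factors of the $\ell$-primary torsion of $\mathrm{coker}(\gamma)$. By the Gysin sequence, $\mathrm{coker}(\gamma)$ is the even cohomology of $\Omin$, and the odd cohomology is the torsion-free group $\ker(\gamma)$.
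\end{proof}

The groups $\sH^\bullet(\Omin;\Z)$ are computed in~\cite{juteau}. In each case of the following table, the $\ell$-primary torsion consists of one copy of $\Z/\ell$ in each of the listed degrees.
\begin{equation}
\label{eqn:table}
\begin{array}{c|c|c|c|c|c}
 G&\ell&\text{degrees of $\ell$-torsion}&d_\theta&\chi(\cE_\theta)&\chi(\cT_\theta)\\\hline
 G_2&3&4,\ 8&7&9&7\\
 E_6&3&16,\ 22,\ 28&78&81&79\\
 E_7&3&28,\ 40&133&135&133\\
 E_8&3&40,\ 52,\ 64,\ 76&248&252&248\\
 E_8&5&48,\ 68&248&250&248
\end{array}
\end{equation}
For the last column, recall that the Weyl module of highest weight $\theta$ is simple in these cases, except in type $E_6$, where its composition factors have dimensions $77$ and $1$; see~\cite{lubeck}. In type $E_6$ the tilting module is therefore uniserial, with factors of dimensions $1,77,1$.

In every row, $\ell$ divides $\chi(\cE_\theta)$ and does not divide $\chi(\cT_\theta)$.

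\subsection{Type \texorpdfstring{$F_4$}{F4}}

In this subsection $G$ has type $F_4$, $\ell=3$, and $\lambda$ is the highest root of $G^\vee_\bk$. The Weyl module of highest weight $\lambda$ is simple~\cite{lubeck}. Hence $\cT_\lambda$ is the standard object $\cJ_!(\lambda,\bk)$, it is simple, and
\[
 \sH^\bullet(\Gr,\cT_\lambda)\cong\fg:=\mathrm{Lie}(G^\vee_\bk),\qquad\chi(\cT_\lambda)=52.
\]
Here $\sH^{2i}(\Gr,\cT_\lambda)$ corresponds to the part $\fg_i$ of height $i$.

We use two results of Yun--Zhu~\cite[\S\S3--5]{yz}.
\begin{enumerate}
\item Global cohomology is a tensor functor from the Satake category to modules over the commutative Hopf algebra $\sH^\bullet(\Gr;\bk)$.
\item The ample generator $c\in\sH^2(\Gr;\Z)$ acts through an element $e\in\fg_1$. The coefficients of $e$ on the Chevalley generators are the squared lengths of the simple coroots, the short ones having length $1$.
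\end{enumerate}
In our case these coefficients are $1$ and $2$, so they are nonzero in $\bk$.

The following estimate is contained in~\cite{springer}. We check it directly.

\begin{lem}
\label{lem:kernel}
The kernel of $\ad(e)$ on $\fg_{>0}$ has dimension at most $5$, and $\ad(e)^3\neq0$.
\end{lem}

\begin{proof}
In terms of the simple roots, the positive roots are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
 \text{height}&\text{roots}&\text{height}&\text{roots}\\\hline
 1&1000,\ 0100,\ 0010,\ 0001&7&1231,\ 1222\\
 2&1100,\ 0110,\ 0011&8&1232\\
 3&1110,\ 0120,\ 0111&9&1242\\
 4&1120,\ 1111,\ 0121&10&1342\\
 5&1220,\ 1121,\ 0122&11&2342\\
 6&1221,\ 1122&&
\end{array}
\]
The structure constants are $\pm1$ or $\pm2$. So for root vectors $x_\alpha$, the coefficient of $x_\beta$ in $[e,x_\alpha]$ is nonzero exactly when $\beta-\alpha$ is a simple root.

For $i=1,2,4,5,6$, apply $\ad(e)$ to the root vectors in the following ordered lists, respectively:
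\begin{gather*}
 (1000,0100,0001),\quad(1100,0011,0110),\quad(1111,1120,0121),\\
 (1220,0122),\quad(1122,1221).
\end{gather*}
In each list, every image involves exactly one root not involved in the preceding ones. Hence $\ad(e):\fg_i\to\fg_{i+1}$ is surjective for these $i$. It is also surjective for $i\geq7$, and for $i=3$ the images of $x_{1110}$ and $x_{0120}$ are independent.

The cokernel of $\ad(e)$ on $\fg_{>0}$ thus has dimension at most $\dim\fg_1+1=5$, and so does the kernel. Finally, $\ad(e)^3$ maps $\fg_8$ onto $\fg_{11}$.
\end{proof}

\begin{lem}
\label{lem:not-parity}
The perverse sheaf $\cT_\lambda$ is not a parity complex.
\end{lem}

\begin{proof}
Consider the restricted power $e^{[3]}\in\fg_3$. The endomorphism $\ad(e^{[3]})=\ad(e)^3$ of $\fg$ is nonzero by Lemma~\ref{lem:kernel}. It is multiplication by $c^3$, so it commutes with $\sH^\bullet(\Gr;\bk)$. By the tensor property, it is therefore annihilated by $\sH^{>0}(\Gr;\bk)$ when viewed as a vector in the representation $\fg\otimes\fg^*$.

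The map $\ad:\fg\to\fg\otimes\fg^*$ is an injective morphism of representations. It comes from a morphism of perverse sheaves, hence is $\sH^\bullet(\Gr;\bk)$-linear. So $e^{[3]}$ is a nonzero class in $\sH^6(\Gr,\cT_\lambda)$ annihilated by $\sH^{>0}(\Gr;\bk)$.

Suppose that $\cT_\lambda$ is parity. Then $\sH^6(i_0^!\cT_\lambda)\neq0$ by Lemma~\ref{lem:costalk}. By~\cite[Proposition~8.1]{mv} we have $\cT_\lambda\cong\bk\otimes^L_\Z\cJ_!(\lambda,\Z)$. Since $i_0^!\cT_\lambda$ has no odd cohomology, the cohomology of $i_0^!\cJ_!(\lambda,\Z)$ has no $3$-torsion. Hence $\sH^6(i_0^!\IC(\lambda,\Q))\neq0$.

By Lemma~\ref{lem:costalk} over $\Q$, the map
\[
 c:\sH^6(\Gr,\IC(\lambda,\Q))\to\sH^8(\Gr,\IC(\lambda,\Q))
\]
then has a nonzero kernel. But both spaces have dimension $3$, and this map is surjective by the hard Lefschetz theorem. This is a contradiction.
\end{proof}

\begin{prop}
\label{prop:F4}
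The coweight $\lambda$ satisfies~\eqref{eqn:isolated}. If $\delta$ is not a summand of $\pH^0(\cE_\lambda)$, then $\chi(\cE_\lambda)=54$.
\end{prop}

\begin{proof}
We have $\overline{\Gr^\lambda}=\Gr^\lambda\sqcup\Gr^\theta\sqcup\{L_0\}$, with strata of dimensions $22$, $16$ and $0$. The difference $\lambda-\theta$ is the dominant short root of the subsystem of type $B_3$ of $G^\vee_\bk$, and $\theta$ is orthogonal to that subsystem. By the classification of minimal degenerations~\cite{mov}, the singularity along $\Gr^\theta$ is therefore the minimal singularity of type $C_3$, namely $\C^6/\{\pm1\}$.

As $\ell$ is odd, it follows that $\overline{\Gr^\lambda}\smallsetminus\{L_0\}$ is a $\bk$-homology manifold. So $\cE_\lambda$ restricts there to the perverse sheaf $\underline{\bk}[22]$. Since $w_0=-1$, this proves~\eqref{eqn:isolated}.

Now assume that $a_0=0$ in~\eqref{eqn:shape}, and set $A=\sum_{j>0}a_j$. Then $\chi(\cE_\lambda)=52+2A$, and $A\geq1$ by Lemma~\ref{lem:not-parity}. It remains to prove that $A\leq1$.

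The orbits $\Gr^\lambda$ and $\Gr^\theta$ both have Euler characteristic $24$. The stalk of $\cE_\lambda$ at $L_0$ therefore has total dimension $4+2A$, and by self-duality so does the costalk
\[
 \bigoplus_n\Hom(\delta[-n],\cE_\lambda).
\]
For $n\leq0$ we have $\Hom(\delta[-n],\ptau_{\geq0}\cE_\lambda)=0$, because $\cT_\lambda$ is simple and different from $\delta$. Moreover $\ptau_{<0}\cE_\lambda$ is a complex on $\{L_0\}$ of total dimension $A$. So the degrees $n\leq0$ contribute at most $A$ to the costalk, and the degrees $n>0$ contribute at least $4+A$.

Let $f:\delta[-n]\to\cE_\lambda$ with $n>0$. The complex $\ptau_{>0}\cE_\lambda$ is a direct sum of shifts of $\delta$. The composition of $f$ with $\cE_\lambda\to\ptau_{>0}\cE_\lambda$ must vanish, since otherwise $\delta[-n]$ would be a summand of $\cE_\lambda$. Hence $f$ lifts to $\ptau_{\leq0}\cE_\lambda$. A lift defines a class in
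\[
 \sH^n(\Gr,\ptau_{\leq0}\cE_\lambda)=\sH^n(\Gr,\cT_\lambda)\subset\fg_{>0},
\]
and this class is annihilated by $c$.

Linearly independent morphisms give linearly independent classes, because the images of these classes in $\sH^\bullet(\Gr,\cE_\lambda)$ are independent by Lemma~\ref{lem:costalk}. Lemma~\ref{lem:kernel} now gives $4+A\leq5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

If $\ell$ is good for $G$, then each $\cE_\lambda$ is perverse by~\cite{mr}. Hence $\pH^0(\cE_\lambda)=\cE_\lambda$ is indecomposable, and~\eqref{eqn:expectation} holds.

Suppose that $\ell$ is odd and bad. We may assume that $G$ is quasi-simple and simply connected. Then either $(G,\ell)$ appears in~\eqref{eqn:table}, or $G$ has type $F_4$ and $\ell=3$.

In the first case, Proposition~\ref{prop:criterion} applies to $\theta$. In the second case, let $\lambda$ be the highest root of $G^\vee_\bk$. If $\delta$ is a summand of $\pH^0(\cE_\lambda)$ we are done. Otherwise $\chi(\cE_\lambda)=54$ by Proposition~\ref{prop:F4}, while $\chi(\cT_\lambda)=52$, so Proposition~\ref{prop:criterion} applies to $\lambda$.\qed

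\begin{rmk}
The ring $\End(\cE_\mu)$ is local, so the projection of $\pH^0(\cE_\mu)$ onto the summand $\delta$ does not come from an endomorphism of $\cE_\mu$. In odd bad characteristic, the functor $\pH^0$ from parity complexes to tilting objects is therefore not full.
\end{rmk}

\section{Symplectic groups in characteristic \texorpdfstring{$2$}{2}}

In this section $\ell=2$ and $G=\mathrm{Sp}(V)$, where $\dim V=2n$ and $n\geq6$. We set $\lambda=(1,1,0,\dots,0)$, and we have $\theta=(1,0,\dots,0)$. The dual group is $\mathrm{SO}_{2n+1}$.

\subsection{A resolution}

We identify $\Gr$ with the set of self-dual lattices in $V\otimes\scK$, so that $L_0=V\otimes\scO$. The variety $\overline{\Gr^\lambda}$ consists of the lattices $L\subset z^{-1}L_0$ for which $(L+L_0)/L_0$ has dimension at most $2$. This dimension is $2$, $1$ and $0$ on $\Gr^\lambda$, $\Gr^\theta$ and $\{L_0\}$ respectively.

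Let $\mathrm{IG}$ be the variety of isotropic planes $S\subset V$; it has dimension $4n-5$. For $S\in\mathrm{IG}$, consider the mutually dual lattices
\[
 L_S^+=L_0+z^{-1}S,\qquad L_S^-=zL_0+S^\perp .
\]
The quotient $L_S^+/L_S^-=z^{-1}S\oplus V/S^\perp$ is annihilated by $z$, and the residue pairing makes it a symplectic space of dimension $4$. Its Lagrangian subspaces correspond to the self-dual lattices between $L_S^-$ and $L_S^+$. Hence
\[
 Y=\{(S,L)\in\mathrm{IG}\times\Gr\mid L_S^-\subset L\subset L_S^+\}
\]
is smooth and projective of dimension $d=4n-2$. The projection $\pi:Y\to\overline{\Gr^\lambda}$ is a $\GO$-equivariant resolution.

The Lagrangians transverse to $z^{-1}S$ are the graphs of the symmetric maps $q:S^*\to S$. They form an open subset $Y^\circ\subset Y$, isomorphic to the total space of the vector bundle $\Sym^2S$ on $\mathrm{IG}$.

\begin{lem}
\label{lem:resolution}
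We have $\pi_*\underline{\bk}_Y[d]\cong\cE_\lambda$, and
\[
 \pH^0\bigl(\pi_*\underline{\Q}_Y[d]\bigr)\cong\IC(\lambda,\Q)\oplus\IC(\theta,\Q)\oplus\IC(0,\Q)^{\oplus(n-1)}.
\]
\end{lem}

\begin{proof}
We compute the two intersection forms, as in~\S\ref{ss:forms}.

For $\Gr^\theta$, take $L=(1+z^{-1}x)L_0$, where $x\in\mathfrak{sp}(V)$ has rank one. The fiber over $L$ is the space $\mathbb{P}^{2n-3}$ of isotropic planes containing the image of $x$, and it is contained in $Y^\circ$. Near this fiber, $\pi^{-1}(\Gr^\theta)$ is the smooth divisor $\det q=0$, whose normal bundle is $(\det S)^{\otimes2}$. The Euler class on the fiber is thus $-2$ times the hyperplane class. The form vanishes over $\bk$, and over $\Q$ its piece with $j=0$ has rank $1$.

The fiber over $L_0$ is the zero section $\mathrm{IG}\subset Y^\circ$. Its normal bundle is $\Sym^2S$, with Euler class $4c_1c_2$, where $c_i=c_i(S)$. So this form also vanishes over $\bk$, which proves the first claim.

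It remains to compute the rank over $\Q$ of $(a,b)\mapsto\int_{\mathrm{IG}}ab\,c_1c_2$ on $\sH^{4n-8}(\mathrm{IG})$. Let $\mathrm{G}(2,N)$ be the Grassmannian of planes in $\C^N$. The variety $\mathrm{IG}$ is a smooth hyperplane section of $\mathrm{G}(2,2n)$, so by the weak Lefschetz theorem $a$ and $b$ come from $\mathrm{G}(2,2n)$. There $c_2$ is the class of $\mathrm{G}(2,2n-1)$. Hence
\[
 \int_{\mathrm{IG}}ab\,c_1c_2=-\int_{\mathrm{G}(2,2n-1)}ab\,c_1^2 .
\]
Restriction to $\mathrm{G}(2,2n-1)$ is surjective in cohomology, and this variety has dimension $4n-6$. By the hard Lefschetz theorem, the rank is therefore the dimension of $\sH^{4n-8}(\mathrm{G}(2,2n-1))$. This is the number of partitions of $2n-4$ with at most two parts, namely $n-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $M$ be the tilting module corresponding to $\pH^0(\cE_\lambda)$. We first determine its character. Let $S_\nu$ be the semi-infinite orbit attached to a coweight $\nu$. On perverse sheaves, $\sH^\bullet_c(S_\nu,-)$ is concentrated in degree $\langle\nu,2\rho\rangle$ and computes the $\nu$-weight space~\cite[\S3]{mv}. By Lemma~\ref{lem:resolution} and base change,
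\[
 \dim M_\nu=\dim\sH_c^{\langle\nu,2\rho\rangle+d}\bigl(\pi^{-1}(S_\nu);\bk\bigr).
\]
The maximal torus of $G$ has finitely many fixed points on $Y$, and $\pi^{-1}(S_\nu)$ is a union of Bia{\l}ynicki-Birula cells for a generic dominant cocharacter. So the right-hand side does not change if $\bk$ is replaced by $\Q$.

Write $\mathsf{V}(\mu)$ and $\mathsf{L}(\mu)$ for the Weyl module and the simple module of highest weight $\mu$. By Lemma~\ref{lem:resolution}, a Weyl filtration of $M$ involves $\mathsf{V}(\lambda)$ and $\mathsf{V}(\theta)$ once each, and the trivial module $n-1$ times. Ordering the filtration by highest weights, we obtain an exact sequence
\begin{equation}
\label{eqn:extension}
 0\to M'\to M\to\bk^{\oplus(n-1)}\to0,
\end{equation}
where $M'$ is an extension of $\mathsf{V}(\theta)$ by $\mathsf{V}(\lambda)$.

Next we bound $\Ext^1(\bk,M')$. The zero weight space of $\mathsf{V}(\theta)$ is a line, so $[\mathsf{V}(\theta):\bk]\leq1$. The module $\mathsf{V}(\lambda)$ has the character of the adjoint representation. Hence $[\mathsf{V}(\lambda):\mathsf{L}(\theta)]\leq1$, and the zero weight space of $\mathsf{V}(\lambda)$ has dimension $n$.

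Consider the part of $\mathsf{L}(\lambda)$ on which the center of the Levi subgroup $\mathrm{GL}_n$ acts trivially. Its highest weight is $(1,0,\dots,0,-1)$. The simple $\mathrm{GL}_n$-module with this highest weight is $\mathfrak{sl}_n$ modulo its center, whose zero weight space has dimension at least $n-2$. It follows that $[\mathsf{V}(\lambda):\bk]\leq2$.

By~\cite[II.2.12 and II.2.14]{jantzen} we have $\Ext^1(\bk,\bk)=0$, and $\dim\Ext^1(\bk,\mathsf{L}(\mu))\leq[\mathsf{V}(\mu):\bk]$ for $\mu\neq0$. The nontrivial composition factors of $M'$ are $\mathsf{L}(\lambda)$, once, and $\mathsf{L}(\theta)$, at most twice. Therefore
\[
 \dim\Ext^1(\bk,M')\leq2+2\cdot1=4 .
\]

The connecting map $\bk^{\oplus(n-1)}\to\Ext^1(\bk,M')$ of~\eqref{eqn:extension} thus has a kernel $K$ of dimension at least $n-5$. The inclusion $K\subset\bk^{\oplus(n-1)}$ lifts to a morphism $K\to M$. This morphism is split by the composition of $M\to\bk^{\oplus(n-1)}$ with a projection onto $K$. Hence $\bk^{\oplus(n-5)}$ is a direct summand of $M$.\qed

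\end{document}
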